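\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\Emax}{\mathbf{E}_{\lambda_{\max}}}
\newcommand{\GP}{G^{\mathcal{P}}}
\newcommand{\EP}{E^{\mathcal{P}}}
\newcommand{\HH}{\mathcal{H}}

\title[Largest Laplacian eigenvalue of an arbitrary graph]{The largest Laplacian eigenvalue beyond comparability graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Iriarte's theorem on the largest Laplacian eigenvalue from comparability graphs to all graphs. The eigenvectors satisfy a nodal domain theorem for Gallai's forcing relation, and this gives sharp bounds on the multiplicity in terms of the distance to a comparability graph.
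\end{abstract}

\maketitle

\section{Introduction.}\label{sec:intro}

Let $G=G([n],E)$ be a simple graph with $n\geq 2$ vertices. Its \emph{Laplacian matrix} $L=L(G)$ has entries
$$l_{ij}:=\begin{cases}\deg i&\text{if $i=j$,}\\ -1&\text{if $\{i,j\}\in E$,}\\ 0&\text{otherwise.}\end{cases}$$
We write $\lmax$ for the largest eigenvalue of $L$ and $\Emax$ for its eigenspace. A vector $x\in\R^{[n]}$ \emph{induces} the partial orientation
$$O_x:=\{(i,j):\{i,j\}\in E,\ x_i<x_j\}.$$

Fiedler~\cite{fiedler} showed that the signs of an eigenvector of the second smallest eigenvalue respect the connectivity of the graph. At the other end of the spectrum, Iriarte~\cite{iriarte} related $\Emax$ to the modular decomposition of Gallai~\cite{gallai}. He determined $\Emax$ for every graph whose complement $\overline G$ is disconnected, so the case of interest is that in which $G$ and $\overline G$ are both connected. There, his main theorem assumes that $G$ is a \emph{comparability graph}, that is, has a transitive orientation. It states that $\lmax$ is simple and that its eigenvector induces a transitive orientation of the edges joining different maximal proper modules. For the remaining graphs, he proved that the eigenvectors are constant on these modules, but gave no bound on the multiplicity and no description of $O_x$.

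In this article we remove the comparability hypothesis. Call a directed path $i\to j\to k$ a \emph{defect} if $\{i,k\}\notin E$. Let $\tau(G)$ be the least number of defects in an orientation of $G$, and let $\delta(G)$ be the least number of edges whose deletion leaves a comparability graph. Each number vanishes exactly on comparability graphs; for $\tau$, this is a theorem of Ghouila-Houri~\cite{gh}. We will prove that, whenever $G$ and $\overline G$ are connected,
$$\dim\Emax\leq \tau(G)+1\qquad\text{and}\qquad\dim\Emax\leq 2\delta(G)+1,$$
and that equality occurs for every value of $\tau$ and for every value of $\delta$. Both bounds come from a structural statement in the style of Fiedler's: for every $x\in\Emax$, each connected component of $O_x$ is connected under Gallai's forcing relation. Interlacing does not deduce such bounds from the comparability case, because the second largest eigenvalue of a comparability graph can have arbitrarily large multiplicity.

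Iriarte's proof uses a cone that $L$ leaves invariant, and he showed that this invariance characterizes transitive orientations. We work instead with the \emph{Helmholtzian}, an operator on the edges of $G$. Lu, Shi, Stani\'c, Wang and Wang~\cite{lu} described its signed graph, applied Perron--Frobenius theory to it, and asked whether its largest eigenvalue always equals $\lmax$. After partial results of Chen, O and Wang~\cite{cow}, this was proved by Bartmann and Keller~\cite{bk}, using the localization method of~\cite{abm}. We repeat their computation for graphs in order to settle the equality case, on which our argument depends.

Three other ideas have precedents. Restricting an eigenvector to a nodal domain is Courant's argument; see~\cite{gl} for signed graphs. Perron--Frobenius theory was applied to differences of eigenvector entries in~\cite{abh}. A continuous analogue of the bound by $\tau$, for ground states with half-integer magnetic fluxes, appears in~\cite{hhho}.

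Section~\ref{sec:bd} collects definitions and the known results that we use. Section~\ref{sec:main} states the main result, Theorem~\ref{thm:main}, proves it in steps, and ends with a question about adding edges that we leave open. Section~\ref{sec:char} characterizes comparability graphs by an equality between two eigenvalues.

\section{Background and definitions.}\label{sec:bd}

\subsection{Orientations and cones.}
An \emph{arc} of $G$ is an ordered pair $e=(i,j)$ with $\{i,j\}\in E$, and its \emph{reverse} is $\bar e=(j,i)$. A \emph{partial orientation} is a set $O$ of arcs containing no arc together with its reverse. It is an \emph{orientation} if it covers every edge. We set
$$C_O:=\{x\in\R^{[n]}:x_i\leq x_j\text{ for all }(i,j)\in O\}.$$
The \emph{components} of $O$ are the connected components of the graph formed by its edges. Isolated vertices are not counted. We regard a component $D$ as a set of arcs and write $V(D)$ for its vertex-set. An edge $\{i,j\}$ is \emph{tied} by $x$ if $x_i=x_j$.

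\subsection{Forcing and defects.}
\begin{defn}
Two distinct edges $\{i,j\}$ and $\{i,k\}$ are \emph{linked} if $\{j,k\}\notin E$. Two arcs on these edges \emph{force} each other if $i$ is the head of both or the tail of both. Otherwise they form a \emph{defect}. A set of arcs is \emph{coherent} if any two of its members are joined by a sequence of members in which consecutive arcs force each other.
\end{defn}

Reversing one of the two arcs interchanges forcing pairs and defects. Links, forcing and defects always refer to adjacency in $G$, also when we orient only a subgraph.

\begin{defn}
For a partial orientation $O$ of $G$, let $t(O)$ be the number of defects with both arcs in $O$, let $u(O)$ be the number of edges that $O$ leaves unoriented, and let $c(O)$ be the number of components of $O$.
\end{defn}

If $G$ is connected, then $c(O)\leq u(O)+1$.

\subsection{Modular decomposition.}
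A \emph{module} is a set $A\subseteq[n]$ such that each vertex outside $A$ is adjacent to all of $A$ or to none of it. It is \emph{proper} if $A\neq[n]$.

\begin{lem}[Gallai~\cite{gallai}]\label{lem:gallai}
Let $G$ and $\overline G$ be connected. The maximal proper modules of $G$ form a partition $\mathcal P$ of $[n]$. The set $\EP$ of edges joining different blocks of $\mathcal P$ is a single class of the equivalence relation on $E$ generated by linking.
\end{lem}

As in~\cite{iriarte}, $\mathcal P$ is the \emph{canonical partition} and $\GP:=([n],\EP)$ is the \emph{copartition subgraph}. It is connected, since blocks joined by one edge are joined by all possible edges, and $\mathcal P$ has more than one block. An orientation of $\GP$ is a partial orientation of $G$.

\subsection{Spectral theory of the Laplacian.}
Let $\mathbf 1$ be the all-ones vector. The Laplacian of $\overline G$ is $\overline L=nI-\mathbf 1\mathbf 1^{T}-L$. Hence, for $y\perp\mathbf 1$,
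\begin{equation}\label{eq:compl}
\langle y,\overline Ly\rangle\geq(n-\lmax)\|y\|^2,\quad\text{with equality if and only if }y\in\Emax.
\end{equation}

\begin{lem}[{Iriarte~\cite[Propositions 3.10 and 3.11]{iriarte}}]\label{lem:iriarte}
Let $G$ be connected.
\begin{itemize}
\item[{\bf 1.}] If $\overline G$ is connected, every $x\in\Emax$ is constant on each block of $\mathcal P$.
\item[{\bf 2.}] If $\overline G$ is disconnected, then $\lmax=n$, and $\Emax$ consists of the vectors orthogonal to $\mathbf 1$ that are constant on each connected component of $\overline G$.
\end{itemize}
\end{lem}

A disconnected graph can be treated one component at a time. By Part~{\bf 2}, we therefore lose nothing by assuming that $G$ and $\overline G$ are connected.

\subsection{The Helmholtzian.}
A \emph{flow} is a real function $f$ on the arcs with $f(\bar e)=-f(e)$. We write $f_{ij}$ for its value on $(i,j)$, and put $f_{ij}=0$ when $\{i,j\}\notin E$, in particular when $i=j$. The inner product is $\langle f,g\rangle=\sum_{\{i,j\}\in E}f_{ij}g_{ij}$. The gradient and its adjoint are
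$$(\nabla x)_{ij}=x_j-x_i\quad(\{i,j\}\in E),\qquad(\nabla^*f)_j=\sum_if_{ij},$$
so that $L=\nabla^*\nabla$. For distinct vertices $i,j,k$, let $\kappa_f(i,j,k):=f_{ij}+f_{jk}+f_{ki}$. Its square depends only on the set $\{i,j,k\}$. Let $K$ be the symmetric operator with $\langle f,Kf\rangle=\sum\kappa_f^2$, where the sum is over the triangles of $G$. Then $(Kf)_{ij}$ is the sum of $\kappa_f(i,j,k)$ over the common neighbors $k$ of $i$ and $j$, and $K\nabla=0$.

\begin{defn}
The \emph{Helmholtzian} of $G$ is $\HH:=\nabla\nabla^*+K$.
\end{defn}

In $(\nabla\nabla^*f)_{ij}=\sum_kf_{kj}+\sum_kf_{ik}$, a common neighbor $k$ contributes $f_{ik}+f_{kj}$. Adding $\kappa_f(i,j,k)$ turns this contribution into $f_{ij}$. Writing $\triangle(e)$ for the number of triangles on the edge of $e$, we obtain the known formula (see~\cite{lu})
\begin{equation}\label{eq:H}
(\HH f)(e)=(2+\triangle(e))f(e)+\sum_{e'\text{ forced by }e}f(e').
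\end{equation}

\section{Largest eigenvalue of an arbitrary graph.}\label{sec:main}

This section is devoted to the following result.

\begin{thm}\label{thm:main}
Let $G$ be a connected graph with connected complement.
\begin{itemize}
\item[{\bf i.}] Let $x\in\Emax$ and let $D$ be a component of $O_x$. Then $D$ is coherent, and the vector that equals $x$ on $V(D)$ and vanishes elsewhere belongs to $\Emax$.
\item[{\bf ii.}] $\Emax\subseteq\bigcup_OC_O$, where $O$ ranges over the coherent orientations of $\GP$.
\item[{\bf iii.}] Let $O$ be any orientation of $\GP$, and let $0\neq x\in\Emax$. Suppose that
$$\operatorname{sign}(x_j-x_i)=\operatorname{sign}(x_k-x_j)\quad\text{for every defect $(i,j),(j,k)$ of $O$,}$$
where $\operatorname{sign}0=0$. Then $x$ or $-x$ induces $O$.
\item[{\bf iv.}] For every orientation $O$ of $\GP$, we have $\dim\Emax\leq t(O)+1$. If equality holds, then a non-empty open subset of $\Emax$ induces $O$. In particular, $C_O\cap\Emax$ then spans $\Emax$.
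\item[{\bf v.}] For every partial orientation $O$ of $G$,
$$\dim\Emax\leq t(O)+u(O)+c(O).$$
\item[{\bf vi.}] For all integers $t,u\geq0$ and $1\leq c\leq u+1$, equality holds in {\bf v} for some $G$ and $O$ with $(t(O),u(O),c(O))=(t,u,c)$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:main}
If $G$ and $\overline G$ are connected, then
$$\dim\Emax\leq\min\{\tau(G)+1,\ 2\delta(G)+1\}.$$
If $F\subseteq E$ and $G-F$ is a connected comparability graph, then $\dim\Emax\leq|F|+1$. Each of the three bounds is attained for every value of $\tau(G)$, $\delta(G)$ and $|F|$, respectively.
\end{cor}

\begin{rem}[to Theorem~\ref{thm:main}]
Suppose that $G$ is a comparability graph, and let $O$ be the restriction to $\GP$ of any transitive orientation of $G$. Then $t(O)=0$. By {\bf iii} and {\bf iv}, the space $\Emax$ is a line, and its non-zero vectors induce $O$ or its reverse. This is the conclusion of~\cite[Theorem 3.1]{iriarte} on multiplicity and induced orientations. In this case, $O$ and its reverse are the only coherent orientations of $\GP$.
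\end{rem}

Until the end of the proof of Proposition~\ref{prop:dim}, both $G$ and $\overline G$ are connected, and $\lambda:=\lmax$. We first transfer the problem from vertices to edges.

\begin{prop}\label{prop:top}
The largest eigenvalue of $\HH$ is $\lambda$, and its eigenspace is $\nabla\Emax$.
\end{prop}

\begin{proof}
The space of flows is the orthogonal sum of $\operatorname{im}\nabla$ and $\ker\nabla^*$. Since $\HH\nabla=\nabla L$, both summands are invariant under $\HH$. On the first, the largest eigenvalue is $\lambda$, with eigenspace $\nabla\Emax$. It remains to show that $\langle f,\HH f\rangle<\lambda\|f\|^2$ for $0\neq f\in\ker\nabla^*$.

\smallskip
\noindent\emph{Step 1: The weak inequality, following~\cite{bk}.}
Let $S_r$ be the sum of $\kappa_f^2$ over the $3$-subsets of $[n]$ that span exactly $r$ edges. Then $S_0=0$ and $S_3=\langle f,\HH f\rangle$. When the squares are expanded, each $f_{ij}^2$ appears $n-2$ times, and the cross terms at a vertex $j$ add up to $\sum_if_{ij}^2-(\sum_if_{ij})^2$. As $\nabla^*f=0$, this gives
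$$S_1+S_2+S_3=n\|f\|^2.$$
For $v\in[n]$, the vector $f_v:=(f_{vi})_{i\in[n]}$ is orthogonal to $\mathbf 1$, and $\sum_v\|f_v\|^2=2\|f\|^2$. Let $\{i,k\}$ be an edge of $\overline G$. Then $f_{vi}-f_{vk}$ is zero if $v\in\{i,k\}$, and equals $\kappa_f(v,i,k)$ otherwise. A $3$-subset spanning $r$ edges of $G$ spans $3-r$ edges of $\overline G$. Thus, by~\eqref{eq:compl},
$$2S_1+S_2=\sum_v\langle f_v,\overline Lf_v\rangle\geq2(n-\lambda)\|f\|^2.$$
The last two displays yield $S_3\leq\lambda\|f\|^2-\frac12S_2$. In particular, $\lambda$ is the largest eigenvalue of $\HH$.

\smallskip
\noindent\emph{Step 2: Equality is impossible.}
Suppose that $S_3=\lambda\|f\|^2$. Then $\HH f=\lambda f$ and $S_2=0$, and every $f_v$ lies in $\Emax$ by~\eqref{eq:compl}. If $i$ and $j$ are in the same block of $\mathcal P$, Lemma~\ref{lem:iriarte} applied to $f_i$ gives $f_{ij}=f_{ii}=0$. So $f$ is supported on $\EP$.

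The equation $S_2=0$ says that $f$ takes equal values on arcs that force each other. By Lemma~\ref{lem:gallai}, $|f|$ is a non-zero constant on $\EP$. Hence $O:=\{e:f(e)>0\}$ is an orientation of $\GP$ without defects.

By~\eqref{eq:H} and Lemma~\ref{lem:gallai}, the flows supported on $\EP$ form an invariant subspace. In the coordinates $(g(e))_{e\in O}$ of such a flow $g$, the matrix of $\HH$ is non-negative and irreducible. Its largest eigenvalue $\lambda$ is therefore simple, by the Perron--Frobenius theorem. But for $0\neq x\in\Emax$, the flows $f$ and $\nabla x$ are orthogonal $\lambda$-eigenvectors in this subspace. This is a contradiction.
\end{proof}

The next result is the nodal domain theorem. Its last two parts describe the edges surrounding a domain.

\begin{prop}\label{prop:nodal}
Let $x\in\Emax$ and let $D$ be a component of $O_x$.
\begin{itemize}
\item[{\bf 1.}] $D$ is coherent, and the vector that equals $x$ on $V(D)$ and vanishes elsewhere belongs to $\Emax$.
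\item[{\bf 2.}] Every edge with exactly one endpoint in $V(D)$ is linked to an edge of $D$.
\item[{\bf 3.}] Let $e$ be an arc whose edge is not an edge of $D$, but is linked to one. Then $e$ forces an arc of $D$, and also forms a defect with an arc of $D$.
\end{itemize}
\end{prop}

\begin{proof}
Put $f:=\nabla x$, so that $\HH f=\lambda f$ and $O_x=\{e:f(e)>0\}$. The maximal coherent subsets of $O_x$ partition it. Let $B$ be one of them, and let $f_B$ be the flow that agrees with $f$ on the edges of $B$ and vanishes on all others. For $e\in B$, formula~\eqref{eq:H} gives
\begin{equation}\label{eq:cut}
(\HH f_B)(e)=\lambda f(e)-\sum_{e'}f(e'),
\end{equation}
where $e'$ ranges over the arcs forced by $e$ whose edges are not edges of $B$. No such $e'$ lies in $O_x$, by the maximality of $B$. So every term $f(e')$ is at most $0$, and $\langle f_B,\HH f_B\rangle\geq\lambda\|f_B\|^2$. Proposition~\ref{prop:top} now shows that
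$$\HH f_B=\lambda f_B\qquad\text{and}\qquad f_B=\nabla y\ \text{ for some }y\in\Emax.$$

We draw two consequences. First, every term $f(e')$ in~\eqref{eq:cut} is zero. Hence:
\begin{itemize}
\item[(a)] No edge of $B$ is linked to an edge of $O_x\setminus B$.
\end{itemize}
Second, the edges of $B$ are exactly the edges that $y$ does not tie. A triangle cannot have exactly one untied edge. Hence:
\begin{itemize}
\item[(b)] If $\{i,j,k\}$ is a triangle in which $\{i,j\}$ is an edge of $B$ and $\{i,k\}$ is not, then $\{j,k\}$ is an edge of $B$.
\end{itemize}

Suppose that two different maximal coherent subsets $B$ and $B'$ share a vertex $i$, with edges $\{i,j\}$ in $B$ and $\{i,k\}$ in $B'$. By (a), $\{j,k\}\in E$. By (b), applied to $B$ and to $B'$, this edge belongs to both, which is impossible. So the maximal coherent subsets are vertex-disjoint. Each is connected, so they are the components of $O_x$, and we may take $B=D$.

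Now $\lambda y=Ly=\nabla^*f_D$. This vector equals $\nabla^*f=\lambda x$ on $V(D)$ and vanishes elsewhere, which proves {\bf 1}.

For {\bf 2}, let $\{i,k\}\in E$ with $i\in V(D)$ and $k\notin V(D)$, and choose an edge $\{i,j\}$ of $D$. By (b), $\{j,k\}\notin E$.

For {\bf 3}, formula~\eqref{eq:H} gives
$$0=\lambda f_D(e)=(\HH f_D)(e)=\sum_{\substack{e'\in D\\ e'\text{ forced by }e}}f(e')-\sum_{\substack{e'\in D\\ e,e'\text{ form a defect}}}f(e').$$
All terms in both sums are positive, and at least one sum is non-empty. Hence both are non-empty.
\end{proof}

We now compare $O_x$ with a partial orientation chosen in advance.

\begin{defn}
A vector $x$ is \emph{compatible} with a partial orientation $O$ if it ties every edge that $O$ leaves unoriented, and $\nabla x$ has the same sign (positive, negative or zero) on the two arcs of each defect of $O$.
\end{defn}

\begin{lem}\label{lem:compat}
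Let $x\in\Emax$ be compatible with $O$, and let $D$ be a component of $O_x$.
\begin{itemize}
\item[{\bf 1.}] Either $D$ or its reverse is contained in $O$.
\item[{\bf 2.}] The edges of $D$ form one class of the equivalence relation that linking generates on the edges of $O$.
\item[{\bf 3.}] $V(D)$ is the vertex-set of a component of $O$.
\end{itemize}
\end{lem}

\begin{proof}
Put $f:=\nabla x$. The edges of $D$ are not tied, so $O$ orients all of them. Let $e,e'\in D$ force each other, with $e\in O$. If $e'\notin O$, then $e$ and $\overline{e'}$ form a defect of $O$ with $f(e)>0>f(\overline{e'})$, contrary to compatibility. Since $D$ is coherent, {\bf 1} follows. Replacing $x$ by $-x$ if necessary, we assume that $D\subseteq O$.

Suppose that the edge of some $e\in O\setminus D$ is linked to an edge of $D$. By Part~{\bf 3} of Proposition~\ref{prop:nodal}, $e$ forms a defect with an arc of $D$. This is a defect of $O$, so $f(e)>0$. Then $e$ is an arc of $O_x$ meeting $V(D)$, and hence $e\in D$, a contradiction. Together with the coherence of $D$, this proves {\bf 2}.

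By {\bf 2} and Part~{\bf 2} of Proposition~\ref{prop:nodal}, no arc of $O$ has exactly one endpoint in $V(D)$. As $D\subseteq O$ is connected, {\bf 3} follows.
\end{proof}

For a partial orientation $O$, let $W_O\subseteq\R^{[n]}$ be the subspace defined by the equations
\begin{align*}
x_i&=x_j&&\text{for each edge $\{i,j\}$ that $O$ leaves unoriented,}\\
x_j-x_i&=x_k-x_j&&\text{for each defect $(i,j),(j,k)$ of $O$.}
\end{align*}
Every vector of $W_O$ is compatible with $O$.

\begin{prop}\label{prop:dim}
For every partial orientation $O$, we have $\dim(\Emax\cap W_O)\leq c(O)$.
\end{prop}

\begin{proof}
Put $Z:=\Emax\cap W_O$. For a component $R$ of $O$ and $x\in Z$, let $s_R(x)$ be the set of edges of $R$ that $x$ does not tie. By Part~{\bf 3} of Lemma~\ref{lem:compat}, at most one component of $O_x$ meets $V(R)$. By Part~{\bf 2}, $s_R(x)$ is therefore either empty or a single linking class of the edges of $O$.

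If $x,y\in Z$, then $s_R(x+\varepsilon y)=s_R(x)\cup s_R(y)$ for all but finitely many $\varepsilon\in\R$. A union of two different classes is not a class. So all the non-empty sets $s_R(x)$, $x\in Z$, are equal. When such a set exists, choose an edge $e_R$ in it.

We have chosen at most $c(O)$ edges. If $x\in Z$ ties all of them, then it ties every edge of $O$, and hence every edge of $G$. Such an $x$ is constant and orthogonal to $\mathbf 1$, so it is zero.
\end{proof}

It remains to construct the extremal graphs.

\begin{prop}\label{prop:sharp}
Let $t,u\geq0$ and $1\leq c\leq u+1$. There exist a connected graph $G$ with connected complement and a partial orientation $O$ of $G$ such that
$$(t(O),u(O),c(O))=(t,u,c)\qquad\text{and}\qquad\dim\Emax\geq t+u+c.$$
If $t=0$, then $O$ can be taken to be transitive.
\end{prop}

\begin{proof}
For $t=u=0$, take the path on four vertices with a transitive orientation. Assume from now on that $t+u\geq1$.

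\smallskip
\noindent\emph{Step 1: The pieces.}
A \emph{piece} is a connected graph $B$ together with a positive semidefinite matrix $M_B$ whose off-diagonal entries are those of the adjacency matrix of $B$. Its \emph{load} at a vertex $v$ is $(M_B)_{vv}+\deg_Bv$. Suppose that the edges of $G$ are partitioned into pieces, and that the loads at each vertex add up to $12$. Then, extending each $M_B$ by zeros,
\begin{equation}\label{eq:sum}
12I-L(G)=\sum_BM_B.
\end{equation}
We use three kinds of pieces.
\begin{itemize}
\item[-] An \emph{edge}, with the all-ones matrix. The load is $2$ at each end, and the nullity is $1$.
\item[-] A \emph{book} is the complete tripartite graph with parts $\{a\}$, $\{m\}$ and $\{b_1,\dots,b_8\}$, with the matrix $10I-L(B)$. The load is $10$ at each vertex. By Lemma~\ref{lem:iriarte}, the matrix is positive semidefinite with nullity $2$.
\item[-] For $p\in\{3,4\}$ and $q:=12-p$, the \emph{cap} $Y_p$ is a bipartite graph with sides $\{v_1,\dots,v_{q+1}\}$ and $\{w_0,\dots,w_p\}$. For $s\leq p$, the vertex $v_s$ is adjacent to all of the other side except $w_s$. For $s>p$, it is adjacent to all of the other side except $w_0$. We call $w_0$ the \emph{root}. The matrix is that of the quadratic form
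$$\frac1{pq}\sum_{\{v_s,w_r\}\in E(Y_p)}(q\,x_{v_s}+p\,x_{w_r})^2.$$
It annihilates the vector with values $p$ on the $v_s$ and $-q$ on the $w_r$, so its nullity is at least $1$. Each edge contributes load $12/p$ at $v_s$ and $12/q$ at $w_r$. The $v_s$ and the root have degree $p$, and the other $w_r$ have degree $q$. So the load is $12$ except at the root, where it is $4$ for $Y_3$ and $6$ for $Y_4$.
\end{itemize}

\smallskip
\noindent\emph{Step 2: The graph.}
Take $t$ books of type I, $u-c+1$ books of type II and $c-1$ books of type III. Arrange these $t+u$ books in a row, and join the vertex $b_1$ of each by an edge to the vertex $a$ of the next. For each book of type III, take a new \emph{companion} book and join their two vertices $m$ by an edge. Finally, join every book vertex that still has no edge leaving its book to a new vertex of its own, and identify that new vertex with the roots of new copies of $Y_3$ and $Y_4$.

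The resulting graph $G$ is connected. It has diameter at least $3$, so $\overline G$ is connected. The total load is $10+2$ at a book vertex, $2+4+6$ at a root, and $12$ at every other vertex. Thus~\eqref{eq:sum} holds, and $12I-L(G)$ is positive semidefinite.

The pieces can be added one at a time so that each meets the union of the previous ones in one vertex. Hence $\sum_B(|V(B)|-1)=n-1$. There are $k:=t+u+c-1$ books, so
$$\operatorname{rank}(12I-L(G))\leq\sum_B\operatorname{rank}M_B\leq n-1-k.$$
Therefore $\lmax=12$ and $\dim\Emax\geq k+1=t+u+c$.

\smallskip
\noindent\emph{Step 3: The partial orientation.}
In each book, take the arcs $(a,b_s)$ and $(m,b_s)$ for all $s$. Take also $(a,m)$, except in books of type II, where this edge stays unoriented. Leave unoriented the edges joining books of type III to their companions. Direct every other edge leaving a book away from $a$, away from $m$, or into $b_s$, according to its endpoint in that book. The two prescriptions agree on an edge between consecutive books. Direct all edges of each cap from one side to the other, in such a way that its root remains a source or a sink.

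Only the vertices $m$ can have both an incoming and an outgoing arc. The directed paths of length two are the paths $a\to m\to b_s$, which are closed by $(a,b_s)$, and one path from $a$ through $m$ to a root for each book of type I. So $t(O)=t$, and $O$ is transitive if $t=0$. There are $(u-c+1)+(c-1)=u$ unoriented edges. Deleting them separates the $c-1$ companions, with their caps, from the rest of the graph, which stays connected. So $c(O)=c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take the statements in order. By Lemma~\ref{lem:iriarte}, every $x\in\Emax$ ties all edges outside $\EP$.
\begin{itemize}
\item[-] {\bf i} is Part~{\bf 1} of Proposition~\ref{prop:nodal}.

\item[-] For {\bf ii}, let $0\neq x\in\Emax$. Consider the non-empty coherent partial orientations of $\GP$ that are unions of components of $O_x$ and of arcs on tied edges. By {\bf i}, any one component is an example. Let $O$ be a maximal one. If $O$ does not cover $\EP$, then by Lemma~\ref{lem:gallai} some uncovered edge $g\in\EP$ is linked to the edge of an arc $e\in O$. If $g$ is tied, one of its two arcs forces $e$ and can be added to $O$. Otherwise, $g$ is an edge of a component $D$ of $O_x$, and no edge of $D$ is covered by $O$. By Part~{\bf 3} of Proposition~\ref{prop:nodal}, $e$ forces an arc of $D$, so all of $D$ can be added. Both cases contradict maximality. Hence $O$ is a coherent orientation of $\GP$ containing $O_x$, and $x\in C_O$.

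\item[-] In {\bf iii}, the vector $x$ is compatible with $O$. Let $D$ be a component of $O_x$. By Part~{\bf 2} of Lemma~\ref{lem:compat} and by Lemma~\ref{lem:gallai}, $D$ covers $\EP$. Part~{\bf 1} of Lemma~\ref{lem:compat} then shows that $O_x=D$ is $O$ or its reverse.

\item[-] For {\bf iv}, the equations of $W_O$ that come from unoriented edges hold on all of $\Emax$. Since $c(O)=1$, Proposition~\ref{prop:dim} gives
$$\dim\Emax-t(O)\leq\dim(\Emax\cap W_O)\leq1.$$
If $\dim\Emax=t(O)+1$, then $\Emax\cap W_O$ contains a non-zero vector $x$. By {\bf iii}, we may choose its sign so that $O_x=O$. Every sufficiently close vector of $\Emax$ also induces $O$.

\item[-] {\bf v} follows from Proposition~\ref{prop:dim}, because $W_O$ is defined by $t(O)+u(O)$ equations.

\item[-] {\bf vi} follows from {\bf v} and Proposition~\ref{prop:sharp}.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
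An orientation of $G$ has $u(O)=0$ and $c(O)=1$, so {\bf v} gives the bound $\tau(G)+1$. A transitive orientation $O$ of $G-F$ has $t(O)=0$, $u(O)=|F|$ and $c(O)\leq|F|+1$, with $c(O)=1$ if $G-F$ is connected. This gives the other two bounds.

For sharpness, apply Proposition~\ref{prop:sharp} with $(t,u,c)$ equal to $(k,0,1)$, $(0,k,k+1)$ and $(0,k,1)$. The first graph has $\tau\leq k$ and $\dim\Emax\geq k+1$, so both inequalities are equalities. The second has $\delta\leq k$ and $\dim\Emax\geq2k+1$, and again both are equalities. The third attains the last bound with $|F|=k$.
\end{proof}

\begin{rem}
There is no analogous bound for deleting vertices. Let $T$ be the tree formed by $k\geq2$ paths of length two with a common endpoint $v$, and let $G=\overline T$. Both graphs are connected, and $G-v$ is complete multipartite, hence a comparability graph. Removing the row and column of $v$ from $L(T)$ leaves $k$ equal diagonal blocks. By interlacing, the second smallest eigenvalue of $L(T)$ has multiplicity at least $k-1$. Thus $\dim\Emax\geq k-1$ for $G$.

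We have not settled the case of adding edges. If $G$ and $\overline G$ are connected and $G$ becomes a comparability graph after $k$ edges are added, is $\dim\Emax\leq k+1$? Theorem~\ref{thm:main} does not answer this, because one missing edge can be responsible for many defects.
\end{rem}

\section{A characterization of comparability graphs.}\label{sec:char}

For a connected graph, $\lmax$ is at most the largest eigenvalue of the signless Laplacian, with equality exactly when the graph is bipartite (see~\cite{bh}). Proposition~\ref{prop:top} yields a counterpart for comparability graphs.

\begin{thm}\label{thm:char}
Let $G$ and $\overline G$ be connected. Let $Q$ be the symmetric matrix indexed by $\EP$ with diagonal entries $2+\triangle(e)$, with entry $1$ for each pair of linked edges, and with all other entries $0$. Let $\rho$ be its largest eigenvalue. Then $\lmax\leq\rho$, with equality if and only if $\GP$ is a comparability graph.
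\end{thm}

\begin{proof}
Let $0\neq x\in\Emax$ and $f:=\nabla x$. This flow is supported on $\EP$, so we may regard $|f|$ as a vector indexed by $\EP$. By~\eqref{eq:H},
$$\rho\|f\|^2\geq\langle|f|,Q|f|\rangle=\lmax\|f\|^2+4\sum f(e)f(e'),$$
where the sum is over the defects $\{e,e'\}$ of $O_x$. Its terms are positive, so $\lmax\leq\rho$.

Suppose that equality holds. Then $O_x$ has no defects, and $|f|$ is an eigenvector of $Q$ for $\rho$. By Lemma~\ref{lem:gallai}, $Q$ is irreducible, so $|f|$ is positive and $O_x$ is an orientation of $\GP$. If $(i,j),(j,k)\in O_x$, then $\{i,k\}\in E$ and $x_i<x_k$, so $(i,k)\in O_x$. Thus $O_x$ is transitive.

Conversely, a transitive orientation of $\GP$ has no defects. In the coordinates given by its arcs, $Q$ is the matrix of $\HH$ on the flows supported on $\EP$. Proposition~\ref{prop:top} then gives $\rho\leq\lmax$.
\end{proof}

\end{document}
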